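\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cl}{\on{Cl}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Pin}{\on{Pin}}
\newcommand{\str}{\on{str}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\hh}{\tfrac12}
\newcommand{\tp}{^{[\mathrm{top}]}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Liouville forms and the super-trace}
\author{Claude}
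\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group with a bi-invariant pseudo-Riemannian metric, whose
adjoint action lifts to the Pin group. Alekseev, Bursztyn and Meinrenken
used pure spinors and Dirac geometry to show that every quasi-Hamiltonian
$G$-space, and in particular every conjugacy class, has a distinguished
volume form. We give a short proof of their theorem which uses neither of
these tools. It rests on the observation that the moment map condition
produces a super-trace on the Clifford algebra of $\g$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a Lie group whose Lie algebra $\g$ has an invariant
non-degenerate symmetric bilinear form $B$. A \emph{q-Hamiltonian
$G$-manifold} \cite{AMM} comes with a 2-form $\om$ and a moment map
$\Phi\colon M\to G$; the conjugacy classes of $G$ are the first examples.
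Since $\om$ can be degenerate, or even zero, the top degree part of $e^\om$
need not be a volume form. A lift of the adjoint action to $\Pin(\g)$
determines a form $\psi_G\in\Om(G)$ that repairs this defect. Put
\[ \mu_M=(e^\om\wedge\Phi^*\psi_G)\tp. \]
The volume form theorem of Alekseev--Bursztyn--Meinrenken
\cite[Section 5.2]{ABM} asserts that \emph{$\mu_M$ is a volume form}, and
more precisely that, given the moment map condition, $\mu_M$ is non-zero
exactly where $\om$ is minimally degenerate.

For compact $G$, the volume form is due to Alekseev--Meinrenken--Woodward
\cite{AMW}, who computed $\mu_M$ from an eigenspace decomposition of
$\Ad_{\Phi(m)}$. Such a decomposition is not available in general. The proof
in \cite{ABM} interprets $(\Phi,\om)$ as a strong Dirac morphism, and
$\psi_G$ as a pure spinor for a Lagrangian complement of the Cartan--Dirac
structure. It uses the normal form of pure spinors to show that
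$e^\om\wedge\Phi^*\psi_G$ is non-zero, identifies its null space with a
backward image, and concludes with the Cartan--Chevalley criterion for the
transversality of Lagrangian subspaces. Meinrenken's lectures
\cite[Section 4.2]{Me} contain a variant, in which a covariant pure spinor is
pushed forward instead. That argument also relies on the correspondence
between Lagrangian subspaces and lines of pure spinors, and on the
transversality criterion.

Our proof replaces $\psi_G$ by an \emph{arbitrary} form $\beta$ on $G$. At a
given point $m\in M$, a few lines of exterior algebra show that
$(e^\om\wedge\Phi^*\beta)\tp\neq0$ for \emph{some} $\beta$ if and only if
$\ker\om_m\cap\ker\d_m\Phi=0$, and this is the minimal degeneracy condition.
It remains to see that if any $\beta$ works, then $\psi_G$ does. The lift
identifies $\wedge T^*_gG$ with the Clifford algebra $\Cl(\g)$, by a map
$\cR$ which is part of the definition of $\psi_G$. By the moment map
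condition, graded commutators in $\Cl(\g)$ turn into contractions on $M$, and
a contraction has no top degree part. Hence
\begin{equation}\label{eq:intro}
(e^\om\wedge\Phi^*\cR(x))\tp=\str(x)\,\mu_M,\qquad x\in\Cl(\g),
\end{equation}
where $\str$ is the super-trace. Thus all the candidate volume forms are
multiples of $\mu_M$, and the theorem follows. The argument applies to
non-compact, disconnected and complex groups alike. Its only inputs are the
definitions of the Clifford algebra and of the double cover
$\Pin(\g)\to\on{O}(\g)$.

Several ingredients are known, and are reproved here. The map $\cR$ is
from \cite{ABM}. The relation between commutators and contractions is a
special case of \cite[Proposition 4.2(a)]{ABM}, and appears already in
\cite[Section 3.3]{AMW}, where it serves to study fusion. The reformulation
of minimal degeneracy is from \cite{BCWZ,Xu}, and the uniqueness of the
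super-trace is classical (see \cite[Chapter 3]{BGV}). Up to signs, the
functional $\beta\mapsto(e^\om\wedge\Phi^*\beta)\tp$ is the push-forward
spinor considered in \cite{Me}. Our contribution is to evaluate it directly,
as in \eqref{eq:intro}, and to combine this with Lemma \ref{lem:ext}. It is
then unnecessary to know that any spinor is pure, or that any subspace is
Lagrangian.

Section \ref{sec:lin} contains the linear algebra, and Section
\ref{sec:group} the definition of $\psi_G$. In Section \ref{sec:qham} we
prove the theorem and apply it to conjugacy classes. We also correct a sign
in the equivariance property stated in \cite{ABM}, which matters only for
disconnected groups (Example \ref{ex:sign}).

\medskip\noindent{\bf Notation.}
The ground field is $\K=\R$ or $\C$. In the complex case all manifolds, maps
and forms are holomorphic. The group $G$ may be disconnected. We write
$\xi^\flat=B(\xi,\cdot)$ for $\xi\in\g$, and $\theta^L$,
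$\theta^R=\Ad_g\theta^L$ for the Maurer--Cartan forms. Generating vector
fields are $\xi_M(m)=\frac{\d}{\d t}\big|_{t=0}\exp(-t\xi)\cdot m$, and $G$
acts on itself by the conjugations $c_a(g)=aga^{-1}$. We always identify
$T_gG$ with $\g$ by means of $\theta^L$. The vector field $\xi_G$ and the
1-form $\alpha_\xi=\hh B(\theta^L+\theta^R,\xi)$ are then
\begin{equation}\label{eq:left}
\xi_G|_g=\xi-\Ad_{g^{-1}}\xi,\qquad
\alpha_\xi|_g=\hh(\xi+\Ad_{g^{-1}}\xi)^\flat .
\end{equation}

\section{Linear algebra}\label{sec:lin}

\subsection{Exterior algebras}
The non-vanishing of $\mu_M$ will come from the following fact.

\begin{lemma}\label{lem:ext}
Let $f\colon V\to V'$ be a linear map of finite-dimensional vector spaces,
and let $\om\in\wedge^2V^*$. There exists $\beta\in\wedge(V')^*$ with
$(e^\om\wedge f^*\beta)\tp\neq0$ if and only if $\ker\om\cap\ker f=0$.
\end{lemma}

\begin{proof}
Contraction with a non-zero $v\in\ker\om\cap\ker f$ annihilates every
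$e^\om\wedge f^*\beta$, and is injective in top degree. This proves `only
if'. Conversely, suppose $f$ is injective on $\ker\om$. Let $k=\dim\ker\om$
and $2r=\dim V-k$. Choose $\beta\in\wedge^k(V')^*$ such that $f^*\beta$
restricts to a volume form on $\ker\om$. Since $\om^r$ is the pull-back of a
volume form on $V/\ker\om$, the product $\om^r\wedge f^*\beta$ is a volume
form on $V$.
\end{proof}

\subsection{Clifford algebras}
We follow the conventions of \cite{ABM}. The relations in $\Cl(\g)$ are
$\xi\xi'+\xi'\xi=B(\xi,\xi')$. We write $|x|$ for the parity of a homogeneous
element, and $[\xi,x]=\xi x-(-1)^{|x|}x\xi$. Let $e_1,\dots,e_n$ be an
orthogonal basis of $\g$. The \emph{quantization map}
$q\colon\wedge\g\to\Cl(\g)$ is the $\on{O}(\g)$-equivariant linear
isomorphism taking $e_{i_1}\wedge\dots\wedge e_{i_k}$ to
$e_{i_1}\cdots e_{i_k}$, for distinct indices. As one sees on these
monomials, with $\xi=e_j$,
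\begin{equation}\label{eq:q}
\xi\,q(z)=q\big(\xi\wedge z+\hh\iota(\xi^\flat)z\big),\qquad
(-1)^{|z|}q(z)\,\xi=q\big(\xi\wedge z-\hh\iota(\xi^\flat)z\big).
\end{equation}
Fix a generator $\mu\in\wedge^n\g$. The \emph{super-trace} $\str(x)\in\K$ is
the coefficient of $\mu$ in $q^{-1}(x)$.

\begin{lemma}\label{lem:str}
Let $\ell$ be a linear map from $\Cl(\g)$ to a vector space, vanishing on all
$[\xi,x]$ with $\xi\in\g$ and $x\in\Cl(\g)$. Then
$\ell(x)=\str(x)\,\ell(q(\mu))$.
\end{lemma}

\begin{proof}
A monomial $z\in\wedge\g$ of degree less than $n$ omits some $e_j$. By
\eqref{eq:q}, $[e_j,q(e_j\wedge z)]=B(e_j,e_j)\,q(z)$. Hence $\ell(q(z))=0$.
\end{proof}

Extend contraction to an algebra homomorphism
$\iota\colon\wedge\g^*\to\on{End}(\wedge\g)$, and let
$\star\colon\wedge\g^*\to\wedge\g$ be the isomorphism
$\star\beta=\iota(\beta)\mu$. Then
$\star(\xi^\flat\wedge\beta)=\iota(\xi^\flat)\star\beta$ by definition, and
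$\star(\iota(\xi)\beta)=\xi\wedge\star\beta$ since $\xi\wedge\mu=0$. In terms
of $Q=q\circ\star$, and for $y=Q(\beta)$, the formulas \eqref{eq:q} become
\begin{equation}\label{eq:Q}
\xi y=Q\big(\iota(\xi)\beta+\hh\xi^\flat\wedge\beta\big),\qquad
(-1)^{|y|}y\xi=Q\big(\iota(\xi)\beta-\hh\xi^\flat\wedge\beta\big).
\end{equation}

\section{Differential forms on Lie groups}\label{sec:group}

\subsection{The form $\psi_G$}
The group $\Pin(\g)\subset\Cl(\g)^\times$ is generated by the vectors
$v\in\g$ with $vv=\pm1$. It doubly covers $\on{O}(\g)$, with $u$ acting as
$\xi\mapsto(-1)^{|u|}u\xi u^{-1}$, so that the generators act as
reflections. Suppose that the adjoint action lifts to a Lie group
homomorphism $\tau\colon G\to\Pin(\g)$, and put $|g|=|\tau(g)|$. Then
\begin{equation}\label{eq:tau}
\det(\Ad_g)=(-1)^{|g|},\qquad
\tau(g)\,y\,\tau(g)^{-1}=(-1)^{|g||y|}\Ad_g y
\end{equation}
for homogeneous $y\in\Cl(\g)$. As in \cite[Section 4.2]{ABM}, define
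$\cR\colon\Cl(\g)\to\Om(G)$ and $\psi_G\in\Om(G)$ by
\[ \cR(x)|_g=Q^{-1}(x\,\tau(g)),\qquad \psi_G=\cR(q(\mu)). \]
Rescaling $\mu$ does not change $\psi_G$. Since $\tau(g)$ is invertible,
\emph{every element of $\wedge T_g^*G$ is of the form $\cR(x)|_g$}.

\begin{lemma}\label{lem:comm}
For $\xi\in\g$ and $x\in\Cl(\g)$,
\[ \cR([\xi,x])=\iota(\xi_G)\cR(x)+\alpha_\xi\wedge\cR(x). \]
\end{lemma}

\begin{proof}
Take $x$ homogeneous, fix $g\in G$, and put $y=x\tau(g)=Q(\beta)$ and
$\xi'=\Ad_{g^{-1}}\xi$. By \eqref{eq:tau},
$\xi\tau(g)=(-1)^{|g|}\tau(g)\xi'$. Hence, using \eqref{eq:Q},
\[ [\xi,x]\,\tau(g)=\xi y-(-1)^{|y|}y\xi'
=Q\big(\iota(\xi-\xi')\beta+\hh(\xi+\xi')^\flat\wedge\beta\big). \]
By \eqref{eq:left}, this is the claim.
\end{proof}

\subsection{Parity and equivariance}
The next lemma is not needed for the non-vanishing of $\mu_M$.

\begin{lemma}\label{lem:equiv}
At any $g\in G$, the form $\psi_G$ has parity $|g|$, and satisfies
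$c_a^*\psi_G=(-1)^{|a||g|}\psi_G$ for all $a\in G$.
\end{lemma}

\begin{proof}
The element $q(\mu)\tau(g)$ has parity $n+|g|$, and $Q$ changes parity by
$n$. This gives the first claim. From $\Ad_a^{-1}\mu=(-1)^{|a|}\mu$ we
obtain $Q(\Ad_a^*\beta)=(-1)^{|a|}\Ad_a^{-1}Q(\beta)$, where $\Ad_a^*$
denotes pull-back. Furthermore,
$(c_a^*\psi_G)|_g=\Ad_a^*(\psi_G|_{aga^{-1}})$, and
$\tau(aga^{-1})=(-1)^{|a||g|}\Ad_a\tau(g)$ by \eqref{eq:tau}. Therefore
\[ Q\big((c_a^*\psi_G)|_g\big)
=(-1)^{|a|}\Ad_a^{-1}\big(q(\mu)\,\tau(aga^{-1})\big)
=(-1)^{|a||g|}q(\mu)\,\tau(g).\qedhere \]
\end{proof}

\section{q-Hamiltonian $G$-manifolds}\label{sec:qham}

\subsection{Minimal degeneracy}
Throughout this section, $M$ is a manifold with a $\g$-action, a 2-form
$\om$, and a $\g$-equivariant map $\Phi\colon M\to G$, satisfying the
\emph{moment map condition}
\begin{equation}\label{eq:mom}
\iota(\xi_M)\om=\Phi^*\alpha_\xi,\qquad\xi\in\g.
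\end{equation}

\begin{definition}[\cite{AMM,ABM}]\label{def:qham}
The form $\om$ is \emph{minimally degenerate} at $m\in M$ if $\ker\om_m$
equals
\[ N_m=\{\xi_M(m)\mid \Ad_{\Phi(m)}\xi=-\xi\}. \]
If this holds everywhere, and
$\d\om=\frac1{12}\Phi^*B(\theta^L,[\theta^L,\theta^L])$, then $M$ is a
\emph{q-Hamiltonian $\g$-manifold}. It is a \emph{q-Hamiltonian
$G$-manifold} if, in addition, the $\g$-action comes from a $G$-action for
which $\om$ is invariant and $\Phi$ is equivariant.
\end{definition}

The condition on $\d\om$ will not be used.

\begin{lemma}[\cite{BCWZ,Xu}]\label{lem:min}
The form $\om$ is minimally degenerate at $m$ if and only if
$\ker\om_m\cap\ker\d_m\Phi=0$.
\end{lemma}

\begin{proof}
Let $A=\Ad_{\Phi(m)}$ and $f=\d_m\Phi\colon T_mM\to\g$. By equivariance and
\eqref{eq:mom}, we have at $m$
\[ f(\xi_M)=\xi-A^{-1}\xi,\qquad
\om(\xi_M,v)=\hh B(\xi+A^{-1}\xi,f(v)). \]
If $A\xi=-\xi$, it follows that $\xi_M\in\ker\om_m$ and $f(\xi_M)=2\xi$. Thus
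$N_m\subset\ker\om_m$ and $N_m\cap\ker f=0$. If $v\in\ker\om_m$, the second
formula gives $(1+A)f(v)=0$. For $\zeta=\hh f(v)$ we then have
$\zeta_M\in N_m$ and $v-\zeta_M\in\ker f$. Hence
$\ker\om_m=N_m\oplus(\ker\om_m\cap\ker f)$.
\end{proof}

\subsection{Volume forms}
Suppose that a lift $\tau\colon G\to\Pin(\g)$ of the adjoint action is given,
and let $\mu_M=(e^\om\wedge\Phi^*\psi_G)\tp$.

\begin{proposition}\label{prop:str}
For all $x\in\Cl(\g)$,
\[ (e^\om\wedge\Phi^*\cR(x))\tp=\str(x)\,\mu_M. \]
\end{proposition}

\begin{proof}
By \eqref{eq:mom}, the equivariance of $\Phi$, and Lemma \ref{lem:comm},
\[ \iota(\xi_M)\big(e^\om\wedge\Phi^*\cR(x)\big)
=e^\om\wedge\Phi^*\big(\alpha_\xi\wedge\cR(x)+\iota(\xi_G)\cR(x)\big)
=e^\om\wedge\Phi^*\cR([\xi,x]). \]
The left hand side is a contraction, so its top degree part is zero. Hence
Lemma \ref{lem:str} applies to $\ell(x)=(e^\om\wedge\Phi^*\cR(x))\tp$, and
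$\ell(q(\mu))=\mu_M$.
\end{proof}

\begin{theorem}[Volume forms]\label{th:vol}
Suppose the adjoint action lifts to $\Pin(\g)$, and that $(M,\om,\Phi)$
satisfies \eqref{eq:mom}.
\begin{enumerate}
\item[(a)] The form $\mu_M$ is non-zero exactly at the points where $\om$ is
minimally degenerate. In particular, it is a volume form if $M$ is
q-Hamiltonian.
\item[(b)] At any such point $m$, one has
$(-1)^{\dim M}=\det(\Ad_{\Phi(m)})$.
\item[(c)] If $G$ acts on $M$, with $\om$ invariant and $\Phi$ equivariant,
then
\[ a^*\mu_M=\det(\Ad_a)^{\dim M}\,\mu_M,\qquad a\in G. \]
In particular, $\mu_M$ is invariant if $G$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The values $\cR(x)|_{\Phi(m)}$ exhaust $\wedge T^*_{\Phi(m)}G$. By
Proposition \ref{prop:str}, $\mu_M|_m$ is therefore non-zero if and only if
$(e^{\om_m}\wedge(\d_m\Phi)^*\beta)\tp\neq0$ for some
$\beta\in\wedge T^*_{\Phi(m)}G$. By Lemma \ref{lem:ext} this means
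$\ker\om_m\cap\ker\d_m\Phi=0$, which is minimal degeneracy by Lemma
\ref{lem:min}.

(b) By Lemma \ref{lem:equiv}, $e^\om\wedge\Phi^*\psi_G$ has parity
$|\Phi(m)|$ at $m$, and by (a) its component of degree $\dim M$ is non-zero.

(c) We have $a^*\mu_M=(e^\om\wedge\Phi^*c_a^*\psi_G)\tp$. By Lemma
\ref{lem:equiv}, this equals $(-1)^{|a||\Phi(m)|}\mu_M$ at $m$. Where
$\mu_M\neq0$, part (b) allows us to replace $|\Phi(m)|$ with $\dim M$.
\end{proof}

\begin{remark}
By Proposition \ref{prop:str}, one may replace $\psi_G$ with any $\cR(x)$
such that $\str(x)=1$, without changing $\mu_M$. This includes the
Gauss--Dirac spinor of \cite[Sections 4.5 and 5.3]{ABM}.
\end{remark}

\begin{remark}\label{rem:nolift}
Let $\K=\R$, and drop the assumption that $\tau$ exists. One can still choose
$\tau(g)\in\Pin(\g)$ above $\Ad_g$, locally smoothly and uniquely up to sign.
Thus $\psi_G$ and $\mu_M$ are defined locally, up to sign. The proofs of (a)
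and (b) involve only the single element $\tau(\Phi(m))$, so they remain
valid. The proof of Lemma \ref{lem:equiv} holds up to sign, because
$\tau(aga^{-1})=\pm\tau(a)\tau(g)\tau(a)^{-1}$. Hence, on any q-Hamiltonian
$G$-manifold, $|\mu_M|$ is a well-defined, smooth, positive and invariant
density.
\end{remark}

\subsection{Conjugacy classes}
Let $\Co\subset G$ be a conjugacy class, and $\Phi$ its inclusion. The tangent
space $T_g\Co$ consists of the vectors $\zeta_G|_g$. By \eqref{eq:left},
\[ \alpha_\xi(\zeta_G)|_g=\hh B\big(\xi,(\Ad_g-\Ad_{g^{-1}})\zeta\big). \]
This expression is skew-symmetric in $\xi,\zeta$, and depends on $\zeta$ only
through $\zeta_G|_g$. Hence $\om(\xi_G,\zeta_G)=\alpha_\xi(\zeta_G)$ defines
an invariant 2-form on $\Co$, the form introduced in \cite{GHJW}, and
\eqref{eq:mom} holds. Since $\d\Phi$ is injective, $\om$ is minimally
degenerate by Lemma \ref{lem:min}. Theorem \ref{th:vol} and Remark
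\ref{rem:nolift}, which do not involve $\d\om$, now give the statement on
conjugacy classes in \cite[Section 5.2]{ABM}.

\begin{corollary}
Let $G$ be a real Lie group with an invariant non-degenerate symmetric
bilinear form $B$ on $\g$, and let $\Co$ be the conjugacy class of $g\in G$.
\begin{enumerate}
\item[(a)] There is an invariant smooth positive density $|\mu_\Co|$ on $\Co$,
determined by $B$.
\item[(b)] The dimension of $\Co$ is even if and only if $\det(\Ad_g)=1$.
\item[(c)] If $G$ is connected and the adjoint action lifts to $\Pin(\g)$,
then $\mu_\Co$ is a distinguished invariant volume form, and so orients
$\Co$. This applies in particular to all simply connected $G$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:sign}
In the arXiv version of \cite{ABM}, the factor in Theorem \ref{th:vol}(c) is
given as $\det(\Ad_a)$. This agrees with our formula if $\dim M$ is odd, or if
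$\det(\Ad_a)=1$, as is always the case for connected $G$. In the remaining
case the exponent $\dim M$ is necessary. Take $G=\on{O}(2)$, with $B$ positive
definite, and choose $v\in\g$ with $B(v,v)=2$. Then $vv=1$ in $\Cl(\g)$, and
we obtain a lift by putting $\tau=1$ on rotations and $\tau=v$ on
reflections. The conjugacy class $\{e\}$ is a point, and its volume form
$\psi_G|_e=1$ is fixed by all of $G$, although $\det(\Ad_a)=-1$ for a
reflection $a$. On the other hand, the reflections form a conjugacy class of
dimension one. Its volume form is the left-invariant 1-form dual to $v$, and
this does change sign under $c_a$.
\end{example}

\end{document}
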